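\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[hidelinks,unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\YD}{Y^{\mathrm{Dr}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Simplicity theorem for Yangians]{Simplicity theorem for affine super Yangians and Kac--Moody Yangians}
\author{Claude}
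\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Drinfeld's Yangian of a simple Lie algebra \cite{Drinfeld} has a large supply of two-sided ideals. Examples are the annihilators of finite-dimensional modules and the kernels of the maps to finite $W$-algebras \cite{BK}. The current presentation also makes sense for Kac--Moody algebras \cite{Guay,GNW}, for the superalgebra $\slh(m|n)$ \cite{Ueda}, and for quivers with general structure functions \cite{LY}. PBW theorems were obtained for simply laced affine types in \cite{GRW,YZ}, and for $\slh(m|n)$ with equal parameters by Volkov and Stukopin \cite{VS}.

The argument of \cite{VS} needs all tensor powers of the evaluation homomorphism to separate the elements of the Yangian. This raises the question of how much a single representation can lose, that is, the question of two-sided ideals. Ueda mentions the problem of finding the kernel of the evaluation map in type $A$ in \cite{UedaImages}. For enveloping algebras, Chari computed the annihilators of Verma modules \cite{Chari}, and Biswal and Sierra proved that the enveloping algebra of an affine Lie algebra is simple at each nonzero level \cite{BS}; see \cite{PS} for level zero. These are the closest earlier results known to us. They do not pass to Yangians through the classical limit, which is far from simple: at every level it has the quotients given by $\C[u]\to\C[u]/(u^r)$.

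We show that these ideals do not survive quantization. \emph{At nonzero level, every central quotient of the affine super Yangian is a simple algebra, and the same holds for the Yangian of every affine type other than $A_1^{(1)}$.} Thus each representation of nonzero level with a central character is faithful on the corresponding central quotient. In particular, the kernel of one evaluation homomorphism is generated by the level relation. In indefinite type the result is stronger. For example, \emph{the reduced Yangian of a simply laced indefinite Kac--Moody algebra with invertible Cartan matrix has only one nonzero proper ideal, the augmentation ideal.} Both results rest on a theorem valid for general structure functions: in any proper quotient of a central quotient, the eigenvalues of the Cartan currents are rational functions of bounded degree.

The proof has two parts and does not use a PBW basis. The first part works in the shuffle realization \cite{Negut,Tsymbaliuk,YZ} and moves a nonzero ideal into the Cartan subalgebra. It begins by separating components with the two-sided Cartan action, as is done for Galois orders \cite{FO}. The second part moves the ideal from the Cartan subalgebra into an affine Lie subalgebra. It uses the operators $J(h)$ of \cite{GNW,Ueda} to show that a degree-one Cartan generator is a second-order differential operator with respect to a commutative family of loop elements. Its symbol turns out to be the Hamiltonian of the cubic Szeg\H o equation \cite{GG}. The final reduction to the level is a variant of the last step in \cite{BS}.

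Section~\ref{sec:statement} states the results and Section~\ref{sec:shuffle} sets up the shuffle realization. An ideal is shown to meet the Cartan subalgebra in Proposition~\ref{prop:cartan}, and rationality is deduced from Lemma~\ref{lem:shift}. The second-order symbol is found in Proposition~\ref{prop:double}, and the level enters in Lemma~\ref{lem:level}. Section~\ref{sec:types} treats the affine and indefinite types. Appendix~\ref{app} works through the formulas for $\slh(3|2)$. Two cases remain incomplete. At level zero we constrain the ideals but do not classify them. For an indefinite diagram with no affine subdiagram we determine only the annihilators of irreducible integrable highest weight modules.

\section{Notation and statement}\label{sec:statement}

We normalize $\hbar=1$. Brackets are supercommutators and ideals are two-sided. The symbol $\res_x$ denotes the coefficient of $x^{-1}$ in an expansion at $x=\infty$. If a series in $1+u^{-1}\K[[u^{-1}]]$ is rational, its degree is that of its reduced denominator. Otherwise its degree is $\infty$.

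A \emph{datum} consists of a finite set $I$, a parity $p:I\to\Z/2\Z$, and rational functions
\[
\varphi_{ij}(x)=1+b_{ij}x^{-1}+O(x^{-2}),\qquad \varphi_{ij}(x)\varphi_{ji}(-x)=1 .
\]
Let $\Psi$ be the group of $I$-tuples of series in $1+u^{-1}\C[[u^{-1}]]$, and put $\varphi_{j,x}=(\varphi_{ij}(u-x))_{i\in I}$. We always assume:
\begin{itemize}
\item[(C)] the graph on $I$ with edges $\{i,j\}$ such that $\varphi_{ij}\ne1$ is connected;
\item[(S)] $\varphi_{j,a}^{\pm1}=\varphi_{k,0}$ with $a\in\C$ only if $j=k$, $a=0$ and the sign is $+$.
\end{itemize}
Condition (S) implies $\varphi_{j,0}\neq1$. It holds whenever the columns of the symmetric matrix $(b_{ij})$ are nonzero and no two agree up to sign.

Let $\widetilde Y$ be generated by $e_{i,r},f_{i,r}$ of parity $p(i)$ and even elements $h_{i,r}$, where $i\in I$ and $r\ge0$. Write $\psi_i(u)=1+\sum_r h_{i,r}u^{-r-1}$, and define $e_i(g)$, $f_i(g)$ for $g\in\C[x]$ by $x^r\mapsto e_{i,r},f_{i,r}$. The relations are
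\begin{equation}\label{eq:relations}
\begin{gathered}
[h_{i,r},h_{j,s}]=0,\qquad [e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\\
\psi_i(u)\,e_j(g)=e_j\bigl(\varphi_{ij}(u-x)g\bigr)\,\psi_i(u),\\
f_j(g)\,\psi_i(u)=\psi_i(u)\,f_j\bigl(\varphi_{ij}(u-x)g\bigr).
\end{gathered}
\end{equation}
The \emph{reduced Yangian} $Y$ is the quotient of $\widetilde Y$ by the relations among the $e$'s, and among the $f$'s, that hold in the shuffle algebra (Section~\ref{sec:shuffle}). Equivalently, it is the image of $\widetilde Y$ in its irreducible highest weight modules; see the remark after Proposition~\ref{prop:cartan}.

The subalgebra $H=\C[h_{i,r}]$ is the ring of polynomial functions on $\Psi$. It is the symmetric algebra on the space of elements
\[
t(g)=\sum_i\res_u g_i(u)\log\psi_i(u),\qquad g\in\C[u]^I .
\]
Define $B_{ij}(\partial)=b_{ij}+O(\partial)\in\C[[\partial]]$, where $\partial=d/dx$, by requiring that $B_{ij}(\partial)$ send $g_i(x)$ to $\res_u g_i(u)\log\varphi_{ij}(u-x)$. Put $(gB)_j=\sum_iB_{ij}(\partial)g_i$. Then
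\begin{equation}\label{eq:t-action}
[t(g),e_j(g')]=e_j\bigl((gB)_j\,g'\bigr),
\end{equation}
and the same holds for $f_j$ with a minus sign. Hence
\[
Z=\C[\,t(g):gB=0\,]
\]
is central. For a character $\chi:Z\to\C$ put $Y_\chi=Y/(\ker\chi)Y$ and $H_\chi=H/(\ker\chi)H$. Let $\Psi_\chi\subseteq\Psi$ be the zero set of $\ker\chi$. The ring $H_\chi$ is a polynomial ring. The augmentation of $Y$ kills all generators, and $\chi_0$ denotes its restriction to $Z$.

The usual Yangians have
\begin{equation}\label{eq:linear}
\varphi_{ij}(x)=\frac{x-\mu_{ij}+b_{ij}/2}{x-\mu_{ij}-b_{ij}/2},\qquad \mu_{ij}=-\mu_{ji}.
\end{equation}
We consider two families.
\begin{enumerate}[(a)]
\item All nodes are even and $b_{ij}=d_ia_{ij}$, where $d_i>0$ and $(a_{ij})$ is an indecomposable generalized Cartan matrix.
\item $I=\Z/(m+n)\Z$, where $m,n\ge2$ and $m\ne n$, and the odd nodes are $0$ and $m$. Put $s_a=1$ for $1\le a\le m$ and $s_a=-1$ for $m<a\le m+n$. Then $b_{aa}=s_a+s_{a+1}$, $b_{a-1,a}=b_{a,a-1}=-s_a$, and the other entries vanish.
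\end{enumerate}
The column criterion gives (S) in all these cases except type $A_1^{(1)}$. The \emph{Drinfeld presentation} $\YD$ is the quotient of $\widetilde Y$ by the relations
\begin{gather}
[e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=\tfrac{b_{ij}}2(e_{i,r}e_{j,s}+e_{j,s}e_{i,r})+\mu_{ij}[e_{i,r},e_{j,s}],\label{eq:quadratic}\\
\Sym_{r_1,\dots,r_k}[e_{i,r_1},[\dots,[e_{i,r_k},e_{j,s}]\dots]]=0\qquad(i\ne j),\label{eq:serre}\\
[e_{i,r},e_{i,s}]=0,\qquad [[e_{i-1,r},e_{i,0}],[e_{i,0},e_{i+1,s}]]=0\qquad(i\text{ odd}),\label{eq:odd}
\end{gather}
and by their images under the anti-automorphism $\omega$ that exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $H$. Here $k=1-a_{ij}$ in (a) and $k=1+|b_{ij}|$ in (b).

In case (a) with $\mu_{ij}=0$ this is the Yangian of the derived Kac--Moody algebra \cite{GNW}. In case (b) with
\begin{equation}\label{eq:epsilon}
\mu_{a-1,a}=s_a(\varepsilon_1-\varepsilon_2)/2,\qquad \varepsilon_1+\varepsilon_2=1,
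\end{equation}
it is Ueda's algebra $Y_{\varepsilon_1,\varepsilon_2}(\slh(m|n))$. The same formulas with $m\ge3$, $n=0$ and all nodes even give the two-parameter Yangian of $\slh(m)$, which belongs to (a).

A subset $I_0$ of an arbitrary datum is called \emph{affine} if the restriction to $I_0$ has the form \eqref{eq:linear} and is of type (b), or of type (a) with an affine Cartan matrix. Type $A_1^{(1)}$ is allowed here. If $\delta=\sum_{i\in I_0}n_i\alpha_i$ is the minimal positive imaginary root, the \emph{level} of $I_0$ is $c=\sum n_ih_{i,0}$.

\begin{theorem}[Affine types]\label{thm:affine}
Let $\YD$ be the Yangian, with $\mu_{ij}=0$, of an untwisted or twisted affine Lie algebra other than $A_1^{(1)}$, or let it be $Y_{\varepsilon_1,\varepsilon_2}(\slh(m|n))$ as above with $\varepsilon_1\varepsilon_2\ne0$.
\begin{enumerate}[(i)]
\item $\YD$ coincides with the reduced Yangian $Y$.
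\item Its centre is a polynomial ring $\C[c,c']$ in two variables. If all $\mu_{ij}$ vanish, then $c'=\sum n_i(h_{i,1}-\frac12h_{i,0}^2)$.
\item If $\chi(c)\ne0$, then $Y_\chi$ is a simple algebra.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ev}
Let $m,n\ge2$ and $m\neq n$. The kernel of Ueda's evaluation homomorphism on $Y_{1/2,1/2}(\slh(m|n))$, in the normalization of \cite[Section~3]{VS}, is generated by $c-\frac{n-m}2$.
\end{corollary}

\begin{theorem}[Indefinite types]\label{thm:indefinite}
Suppose that all nodes are even, that $b_{ij}=d_ia_{ij}$ for an indecomposable Cartan matrix of indefinite type, and that $\varphi_{ii}(x)=(x+d_i)/(x-d_i)$.
\begin{enumerate}[(i)]
\item Suppose that $I$ contains an affine subset. Then $Y_\chi$ is simple for $\chi\ne\chi_0$, and the augmentation ideal is the only nonzero proper ideal of $Y_{\chi_0}$.
\item Without this assumption, let $L$ be an irreducible highest weight module of dimension greater than one on which the $f_{i,0}$ act locally nilpotently. Then $L$ is faithful over $Y_\chi$, where $\chi$ is its central character.
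\end{enumerate}
If $\det(a_{ij})\ne0$, then $Z=\C$ and $Y_\chi=Y$.
\end{theorem}

Every simply laced indefinite diagram has an affine full subdiagram, so part (i) covers all these types with the functions \eqref{eq:linear}. Modules as in part (ii) arise from quiver varieties \cite{Varagnolo}. Both theorems are derived from the following one.

\begin{theorem}\label{thm:general}
For any datum the centre of $Y$ is $Z$. Let $J$ be a nonzero ideal of $Y_\chi$.
\begin{enumerate}[(i)]
\item For each $j\in I$, the ideal $J$ contains a nonzero polynomial in the elements $h_{j,r}$.
\item There is an integer $D$ such that every zero $\psi$ of $J\cap H_\chi$, over any field $\K\supseteq\C$, satisfies $\deg\psi_j\le D$ for all $j$.
\item If $c$ is the level of an affine subset of $I$, then $J$ contains a power of $c$.
\end{enumerate}
\end{theorem}

\section{The shuffle realization}\label{sec:shuffle}

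The material of this section is standard; compare \cite{Negut,Tsymbaliuk,YZ}. We include the formulas that are needed later.

Choose nonzero rational functions $\zeta_{ij}$ with
\begin{equation}\label{eq:zeta}
\zeta_{ij}(x)=(-1)^{p(i)p(j)}\varphi_{ij}(x)\,\zeta_{ji}(-x).
\end{equation}
For $i=j$ one may take $1+(-1)^{p(i)}\varphi_{ii}$, or $1/x$ if that function is zero. Each variable $z_a$ below has a colour $i_a\in I$. For sets of coloured variables put
\[
\varphi_z=\prod_a\varphi_{i_a,z_a},\qquad \zeta(z,z')=\prod_{a,b}\zeta_{i_ai'_b}(z_a-z'_b).
\]
For $\alpha\in\Z_{\geq0}^I$ let $\Lambda_\alpha$ be the ring of polynomials, symmetric in each colour, whose variables have colour multiplicities $\alpha$. Write $|\alpha|$ for the number of variables.

Let $T^+$ be the free algebra on the $e_{i,r}$. Define a linear map $T^+_\alpha\to\Frac\Lambda_\alpha$ by
\begin{equation}\label{eq:shuffle}
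e_{i_1,r_1}\cdots e_{i_k,r_k}\longmapsto
\Sym\Bigl(z_1^{r_1}\cdots z_k^{r_k}\prod_{a<b}\zeta_{i_ai_b}(z_a-z_b)\Bigr),
\end{equation}
where $\Sym$ is the sum over colour-preserving permutations. Products become shuffle products $\sum_{z=z'\sqcup z''}E(z')E'(z'')\zeta(z',z'')$. The kernel $K^+$ is therefore an ideal of $T^+$. It does not depend on the choice in \eqref{eq:zeta}, and it is stable under multiplication by $\Lambda_\alpha$. By definition, $Y$ is the quotient of $\widetilde Y$ by the ideal generated by $K^+$ and $\omega(K^+)$.

Put $Y^+=T^+/K^+$ and $Y^-=\omega(Y^+)$. We represent $E\in Y^+$ by its function $E(z)$, and $\omega(E)$ by the same function in variables $w$.

\begin{lemma}\label{lem:triangular}
For $E\in T^+_\alpha$, the element $[E,f_j(g)]$ of $\widetilde Y$ lies in $H\otimes T^+_{\alpha-\alpha_j}$, and its image under \eqref{eq:shuffle} is
\begin{equation}\label{eq:commutator}
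\pm\res_x\frac{\psi_j(x)\,g(x)\,E(x,z')}{\zeta(x,z')},
\end{equation}
where $x$ has colour $j$ and the sign depends only on $\alpha$ and $j$. Multiplication gives an isomorphism $Y^-\otimes H\otimes Y^+\cong Y$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:relations} are rewriting rules whose overlaps resolve, so $\widetilde Y=\omega(T^+)\otimes H\otimes T^+$. In the commutator of a word with $f_j(g)$, one letter of colour $j$, with variable $x=z_a$, is replaced by $\res_x\psi_j(x)g(x)$. Moving $\psi_j(x)$ to the left produces $\prod_{b<a}\varphi_{ji_b}(x-z_b)^{-1}$. By \eqref{eq:zeta}, this factor and the Koszul sign together equal
\[
\pm\,\zeta(x,z')^{-1}\prod_{b<a}\zeta_{i_bj}(z_b-x)\prod_{b>a}\zeta_{ji_b}(x-z_b),
\]
with a sign independent of $a$. Summing over $a$ and symmetrizing gives \eqref{eq:commutator}. Thus $[K^+,f_{j,s}]\subseteq HK^+$. Also $HK^+=K^+H$. These facts and their images under $\omega$ give the decomposition.
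\end{proof}

Consequently $Y_\chi$ is the direct sum of the spaces
\[
Y_{\beta,\alpha}=Y^-_\beta\otimes H_\chi\otimes Y^+_\alpha\subseteq\Frac P_{\beta,\alpha},
\qquad P_{\beta,\alpha}=\Lambda_\beta\otimes H_\chi\otimes\Lambda_\alpha .
\]
We write their elements as functions $y(w,\psi,z)$. For $F,F'\in H_\chi$, the relations give
\begin{equation}\label{eq:bimodule}
(FyF')(w,\psi,z)=F(\psi\varphi_w^{-1})\,F'(\psi\varphi_z^{-1})\,y(w,\psi,z).
\end{equation}
For a polynomial $y=\sum y_kx^k$ with coefficients in $Y_\chi$, put
\[
y\circ f_j=\sum_k y_kf_{j,k},\qquad f_j\circ y=\sum_k f_{j,k}y_k.
\]
If $y\in Y_{\beta,\alpha}[x]$, then Lemma~\ref{lem:triangular} gives
\begin{equation}\label{eq:f-products}
\begin{aligned}
f_j\circ y&=\sum y(w,\psi,z;x)\,\zeta(w,x),\\
y\circ f_j&=\pm\sum y(w,\psi\varphi_{j,x}^{-1},z;x)\,\zeta(x,w)
\pm\res_x\frac{\psi_j(x)\,y(w,\psi,(x,z');x)}{\zeta(x,z')}.
\end{aligned}
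\end{equation}
The sums lie in $Y_{\beta+\alpha_j,\alpha}$ and run over the choices of one variable $x$ of colour $j$ among those of $\beta+\alpha_j$. The residue lies in $Y_{\beta,\alpha-\alpha_j}$.

\begin{lemma}\label{lem:serre}
On any subset of $I$ of type \textup{(a)} or \textup{(b)}, the relations \eqref{eq:quadratic}--\eqref{eq:odd} hold in $Y$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:quadratic} restates \eqref{eq:zeta}. Each remaining relation involves at most three nodes forming a subgraph without cycles. After translating the variables of each colour we may therefore assume $\mu_{ij}=0$. Take $\zeta_{ij}=1+b_{ij}/2x$ if one of $i,j$ is even, and $\zeta_{ii}=1/x$ for odd $i$. Nodes with $b_{ij}=0$ supercommute. This proves the first relation of \eqref{eq:odd}, which implies \eqref{eq:serre} for odd $i$.

Let $i$ be even, and put $d=b_{ii}/2$ and $b=b_{ij}$. The expression
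\[
\sum_{a=1}^{k+1}\Bigl[(z_a-w+\tfrac b2)\prod_{a'\ne a}\Bigl(1+\frac d{z_a-z_{a'}}\Bigr)
-(z_a-w-\tfrac b2)\prod_{a'\ne a}\Bigl(1-\frac d{z_a-z_{a'}}\Bigr)\Bigr]
\]
is a polynomial, homogeneous of degree one in $(z,w,b,d)$, that vanishes for $b=d=0$. So it equals its part linear in $(b,d)$, which is $(k+1)(b+kd)$. By induction, $(\ad e_{i,0})^ke_{j,0}$ has the function
\[
k!\,b(b+d)\cdots(b+(k-1)d)\prod_{a=1}^k(z_a-w)^{-1}.
\]
This vanishes for $k=1-b/d$. Multiplication by symmetric polynomials gives \eqref{eq:serre}.

Finally, let $v,v'$ have colours $i-1,i+1$. The quartic expression in \eqref{eq:odd} is proportional to
\[
v^rv'^s\,\Sym_{z_1,z_2}\frac{z_1+z_2-v-v'}{(z_1-z_2)\prod_{a=1,2}(z_a-v)(z_a-v')}=0.\qedhere
\]
\end{proof}

\section{Cartan currents in proper quotients}\label{sec:cartan}

Throughout this section $J$ is a nonzero ideal of $Y_\chi$, and $\mathfrak a=J\cap H_\chi$.

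\subsection{Separation of components}
Let $R_{\beta,\alpha}\subseteq P_{\beta,\alpha}$ be the image of $H_\chi\otimes H_\chi$ under the map given by \eqref{eq:bimodule}.

\begin{lemma}\label{lem:separation}
The rings $R_{\beta,\alpha}$ and $P_{\beta,\alpha}$ have the same field of fractions. Moreover, $J\cap Y_{\beta,\alpha}\ne0$ for some $\beta,\alpha$.
\end{lemma}

\begin{proof}
We start with a uniqueness statement. Let $w,z$ consist of $k$ algebraically independent coloured elements of an algebraically closed field $\Omega\supset\C$. Let $w',z'$ consist of at most $k$ coloured elements of $\Omega$, and suppose that $\varphi_z/\varphi_w=\varphi_{z'}/\varphi_{w'}$. We claim that $w=w'$ and $z=z'$ as coloured multisets.

The zeros and poles of $\varphi_{j,x}$ lie in the coset $x+\C$, and there is at least one. The $k$ unprimed elements lie in different cosets, so each of these cosets contains a primed element, and hence exactly one. Comparing divisors in each coset and applying (S) proves the claim.

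Let $L\subseteq H_\chi\otimes H_\chi$ be generated by the elements $t(g)\otimes1-1\otimes t(g)$. Its image $L_{\beta,\alpha}$ in $P_{\beta,\alpha}$ is generated by the coefficients of $\varphi_z/\varphi_w$. By the claim, an automorphism of $\overline{\C(w,z)}$ that fixes $L_{\beta,\alpha}$ also fixes $\Lambda_\beta\otimes\Lambda_\alpha$. Hence these two rings have the same field of fractions. Since $t(g)(\psi)=t(g)(\psi\varphi_w^{-1})+t(g)(\varphi_w)$, the first assertion follows.

Now let $(\beta',\alpha')\ne(\beta,\alpha)$ with $|\beta'|+|\alpha'|\le|\beta|+|\alpha|$. We show that some element of $L$ vanishes in $L_{\beta',\alpha'}$ but not in $L_{\beta,\alpha}$. Otherwise $L_{\beta,\alpha}$ is a quotient of the domain $L_{\beta',\alpha'}$ with at least the same transcendence degree. The quotient map is then an isomorphism. Extending it to algebraic closures contradicts the claim.

Take $0\ne y\in J$ and a nonzero component of $y$ with $|\beta|+|\alpha|$ maximal. A product of elements of $L$ as above kills all other components and multiplies this one by a nonzero function.
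\end{proof}

\subsection{Reduction to the Cartan subalgebra}
Write $\log\varphi_{j,x}=\sum_{r\geq0}x^r\lambda_{j,r}$. For a sequence of indeterminates $\tau=(\tau_0,\tau_1,\dots)$ put
\[
\phi_j(\tau)=\exp\sum_r\tau_r\lambda_{j,r}.
\]
Substituting $\tau_r=\pm\sum_a x_a^r$ gives $\prod_a\varphi_{j,x_a}^{\pm1}$. Let
\[
\Delta_{k,M}=\det(h_{k,r+s})_{0\le r,s<M}.
\]
If $\psi_k$ is rational, then $\Delta_{k,M}(\psi)=0$ for all large $M$.

\begin{lemma}\label{lem:orbits}
Let $\psi$ be a point of $\Psi_\chi$ over a field $\K\supseteq\C$.
\begin{enumerate}[(i)]
\item If $\varphi_{kj}\ne1$, there is $M_0$, independent of $\psi$, such that $\Delta_{k,M}(\psi\phi_j(\tau))$ is a nonzero polynomial in $\tau$ for all $M\ge M_0$.
\item If $F\in H_\chi$ and $F\bigl(\psi\prod_{j\in I}\phi_j(\tau^{(j)})\bigr)$ vanishes identically, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^{-M_0}$ be the leading power in $\log\varphi_{kj}(u)$. The $k$-component of $\lambda_{j,r}$ has leading power $u^{-M_0-r}$. So by varying $\tau$ we can prescribe the coordinates $h_{k,r}$ with $r\ge M_0-1$ arbitrarily. As a polynomial in $h_{k,M-1}$, the determinant $\Delta_{k,M}$ has leading term $\pm h_{k,M-1}^M$. This proves (i).

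For (ii), note that $t(g)$ vanishes on all $\phi_j(\tau)$ exactly when $gB=0$. A basis of a complement to this subspace freely generates $H_\chi$, and it gives linearly independent linear forms in the $\tau^{(j)}_r$.
\end{proof}

For a fixed colour $j$, let $\theta_x$ denote the substitution $\psi\mapsto\psi\varphi_{j,x}$. It is an automorphism of $H_\chi[x]$.

\begin{proposition}\label{prop:cartan}
$\mathfrak a\ne0$.
\end{proposition}

\begin{proof}
Choose $(\beta,\alpha)$ with $J\cap Y_{\beta,\alpha}\ne0$ and $|\beta|+|\alpha|$ minimal, and suppose that it is not $(0,0)$. After applying $\omega$ if necessary, we may assume that $\alpha$ contains a colour $j$.

Put $R=R_{\beta,\alpha}$. By Lemma~\ref{lem:separation}, $\mathfrak r=J\cap Y_{\beta,\alpha}\cap R$ is a nonzero ideal of $R$. Fix $0\ne y_0\in\mathfrak r$. The automorphism $\theta_x$ preserves $R[x]$, because it adds a polynomial in $x$ to each of the generators $t(g)(\psi\varphi_w^{-1})$ and $t(g)(\psi\varphi_z^{-1})$.

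Write $\zeta(w,x)/\zeta(x,w)=a/a'$ with $a,a'\in\Lambda_\beta[x]$, and choose $0\ne r\in R$ with $ra,ra'\in R[x]$. For $k\ge0$ put
\[
y=x^k\,y_0\,\theta_x(y_0ra),\qquad y'=x^k\,\theta_x^{-1}(y_0)\,y_0ra' .
\]
Both lie in $\mathfrak r[x]$, and $\theta_x^{-1}(y)\zeta(x,w)=y'\zeta(w,x)$. For the appropriate sign, the sums in \eqref{eq:f-products} therefore cancel in $y\circ f_j\pm f_j\circ y'$. What remains is, up to sign,
\[
\res_x x^k\psi_j(x)\rho(x)\in J\cap Y_{\beta,\alpha-\alpha_j},\qquad
\rho(x)=\frac{y_0\,\theta_x(y_0r)\,a}{\zeta(x,z')}\Big|_{z=(x,z')}.
\]
The function $\rho$ is rational in $x$ over $\K=\Frac P_{\beta,\alpha-\alpha_j}$. It is nonzero, because $\theta_x$ is also an automorphism of $\Lambda_\beta\otimes H_\chi[x,z']$.

By minimality all these residues vanish, so $\psi_j(x)\rho(x)$ is a polynomial. Then $\psi_j$ is rational over $\K$, and $\Delta_{j,M}=0$ in $H_\chi$ for large $M$. This contradicts Lemma~\ref{lem:orbits}(i), since $\varphi_{ji}\ne1$ for some $i$.
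\end{proof}

\begin{remark*}
By Lemma~\ref{lem:triangular}, $\omega(K^+)$ generates a proper submodule of each Verma module of $\widetilde Y$. Hence all irreducible highest weight modules factor through $Y$. The common annihilator in $Y_\chi$ of those with highest weight in $\Psi_\chi$ meets $H_\chi$ trivially, so it is zero. Since $Y$ is free over $Z$, the irreducible highest weight modules are jointly faithful for $Y$.
\end{remark*}

\subsection{Rationality}
Let $V(\K)$ be the set of zeros of $\mathfrak a$ in $\Psi_\chi(\K)$. Fix a colour $j$ and variables $x_1,\dots,x_k$ of that colour. For $0\le l\le k$ define a left $H_\chi$-linear map $H_\chi[x_1,\dots,x_k]\to Y_\chi$ by
\[
\langle x_1^{r_1}\cdots x_k^{r_k}\rangle_l=h_{j,r_{l+1}}\cdots h_{j,r_k}\;e_{j,r_1}\cdots e_{j,r_l}.
\]
Let $\mathfrak b_l$ be the ideal of all $y$ such that $\langle yy'\rangle_l\in J$ for every $y'$. For $S\subseteq\{1,\dots,k\}$ put $\theta_S=\prod_{a\in S}\theta_{x_a}$, and put $\theta=\theta_{\{1,\dots,k\}}$. Multiplying by $\mathfrak a$ on the left and on the right shows that
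\begin{equation}\label{eq:top}
\mathfrak a+\theta^{-1}(\mathfrak a)\subseteq\mathfrak b_k .
\end{equation}

\begin{lemma}\label{lem:shift}
For $F\in\mathfrak a$ and $j\in I$ there is an integer $D$ with the following property. If $\psi\in V(\K)$ and $\deg\psi_j>D$, then $F(\psi\phi_j(\tau))=0$ identically in $\tau$.
\end{lemma}

\begin{proof}
Write $\varphi_{jj}=P/Q$ with polynomials $P,Q$. We first show that for $l\ge1$
\begin{equation}\label{eq:descent}
\Pi_l\cdot\mathfrak b_l\cdot\theta_{x_l}(\mathfrak b_l)\subseteq\mathfrak b_{l-1},
\end{equation}
where
\[
\Pi_l=\prod_{a<l}(x_l-x_a)Q(x_l-x_a)\prod_{a>l}P(x_a-x_l).
\]
Take $y_1,y_2\in\mathfrak b_l$ and $g\in\C[x_1,\dots,x_k]$, and put
\[
y=g\,y_1\,\theta_x(y_2)\prod_{a<l}(x-x_a)P(x-x_a)\prod_{a>l}P(x_a-x).
\]
Then $\langle y\rangle_l\circ f_j\in J$. Move $f_j$ to the left in this product. Because of the factors $x-x_a$, only the last $e$ contributes a commutator. Moving the resulting $\psi_j(x_l)$ to the left replaces each $P(x_l-x_a)$ with $a<l$ by $Q(x_l-x_a)$. When $f_j$ passes the Cartan factors, $\theta_x^{-1}$ is applied to the coefficients, and each $P(x_a-x)$ with $a>l$ becomes $Q(x_a-x)$. Thus
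\[
\langle y\rangle_l\circ f_j=\pm f_j\circ\langle y'\rangle_l+\bigl\langle g\,\Pi_l\,y_1\,\theta_{x_l}(y_2)\bigr\rangle_{l-1},
\]
where $y'$ is a polynomial multiple of $y_2$. The first term on the right lies in $J$, which proves \eqref{eq:descent}.

Iterating \eqref{eq:descent}, we find a nonzero $\Pi\in\C[x_1,\dots,x_k]$ such that $\Pi\prod_S\theta_S(y_S)\in\mathfrak b_0$ for every family of elements $y_S\in\mathfrak b_k$ indexed by the subsets of $\{1,\dots,k\}$. Take $k=2\kappa$. Using \eqref{eq:top}, choose $y_S=F$ if $|S|\ge\kappa$ and $y_S=\theta^{-1}F$ otherwise. We get
\[
\rho=\Pi\prod_{|S|\ge\kappa}\theta_S(F)\prod_{|S|>\kappa}\theta_S^{-1}(F)\in\mathfrak b_0 .
\]
Since $\langle g\rho\rangle_0\in\mathfrak a$, every $\psi\in V(\K)$ satisfies
\[
\res_{x_1}\cdots\res_{x_k}\psi_j(x_1)\cdots\psi_j(x_k)\,\rho(\psi;x)\,g(x)=0\qquad\text{for all }g.
\]
In one variable, the map sending $\rho_0$ to the functional $g\mapsto\res\psi_j\rho_0g$ is injective on polynomials of degree less than $\deg\psi_j$. Its tensor powers are injective as well. Hence $\rho(\psi;x)=0$ as soon as $\deg\psi_j$ exceeds the degree of $\rho$ in the $x_a$. One factor of $\rho$ then vanishes:
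\begin{equation}\label{eq:vanishing}
F\bigl(\psi\,\varphi_{j,x_1}^{\epsilon}\cdots\varphi_{j,x_l}^{\epsilon}\bigr)=0
\quad\text{for some }\epsilon=\pm1,\ \ \kappa\le l\le2\kappa .
\end{equation}

There are $r,d\geq1$, depending only on $F$ and $j$, such that $F(\psi\phi_j(\tau))$ involves only $\tau_0,\dots,\tau_r$ and has degree at most $d$ in $\tau_0$. If $\kappa\ge r$, the first $r$ power sums of $x_1,\dots,x_l$ are algebraically independent. So \eqref{eq:vanishing} says that this polynomial vanishes on the hyperplane $\tau_0=\epsilon l$. Apply this with $\kappa=r,3r,\dots,3^dr$, and let $D$ bound the degrees of the corresponding polynomials $\rho$. We obtain $d+1$ different hyperplanes, so the polynomial is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, except part \textup{(iii)}]
\emph{The centre.} The operator $\ad t(g)$ multiplies the component of bidegree $(\beta,\alpha)$ by $t(g)(\varphi_z/\varphi_w)$. Unless $\alpha=\beta=0$, this is nonzero for some $g$. So a central element lies in $H$. As it commutes with the $e_{j,r}$, it is invariant under all $\theta_x$ for all colours, and therefore lies in $Z$.

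\emph{Rationality of the zeros.} Suppose that $\psi\in V(\K)$ and $\deg\psi_j=\infty$. By Lemma~\ref{lem:shift}, $\psi\phi_j(\tau)\in V(\K(\tau))$. By Lemma~\ref{lem:orbits}(i), the $k$-component of this point has infinite degree for each neighbour $k$ of $j$. Repeat the argument, with new indeterminates at each step, along a walk that visits every node. Lemma~\ref{lem:orbits}(ii) then gives $\mathfrak a=0$, contrary to Proposition~\ref{prop:cartan}. Hence all components of all zeros are rational.

\emph{Part \textup{(i)}.} Fix $k\in I$ and any $M_0$. Every prime ideal containing $\mathfrak a$ defines a zero over its residue field, and so contains $\Delta_{k,M}$ for some $M\geq M_0$. Therefore $\mathfrak a$ meets the multiplicative set generated by these determinants. Their products are nonzero by Lemma~\ref{lem:orbits}(i), if $M_0$ is large.

\emph{Part \textup{(ii)}.} Given $j$, choose $k$ with $\varphi_{kj}\ne1$. Choose $F\in\mathfrak a$ as in part (i), with $M_0$ as in Lemma~\ref{lem:orbits}(i). Then $F(\psi\phi_j(\tau))\neq0$ for every $\psi$, so Lemma~\ref{lem:shift} bounds $\deg\psi_j$ on $V(\K)$.
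\end{proof}

We record the consequence needed in the next section.

\begin{corollary}\label{cor:e}
For each $j\in I$, the ideal $J$ contains an element $\sum g_{r_1\dots r_k}e_{j,r_1}\cdots e_{j,r_k}$ such that $g=\sum g_{r_1\dots r_k}x_1^{r_1}\cdots x_k^{r_k}$ is a nonzero symmetric polynomial.
\end{corollary}

\begin{proof}
Take $k>2D$, with $D$ as in Theorem~\ref{thm:general}(ii). Suppose that $\mathfrak b_k\cap\C[x_1,\dots,x_k]=0$. Then $\mathfrak b_k$ has a zero $(\psi,x)$ over some field with the $x_a$ algebraically independent. By \eqref{eq:top}, all components of $\psi$ and of $\psi\varphi_x^{-1}$ have degree at most $D$. But $\varphi_x$ has a component of degree at least $k$, a contradiction. So $\mathfrak b_k$ contains a nonzero polynomial in the $x_a$. Let $g$ be the product of its permutations.
\end{proof}

\section{The loop subalgebra and the level}\label{sec:level}

Fix an affine subset $I_0$. Let $\g$ be the corresponding derived affine Lie algebra or superalgebra, with generators $e_i,f_i,h_i$. Its invariant form is normalized by $(e_i,f_k)=\delta_{ik}$, and $(\alpha_i,\alpha_k)=b_{ik}$. Let $\YD_0$ be the Drinfeld presentation for $I_0$. It maps to $Y_\chi$ by Lemma~\ref{lem:serre}. The Serre presentation of $\g$ (\cite[Theorem~9.11]{Kac} in case (a), \cite[Proposition~2.4]{Ueda} in case (b)) gives a homomorphism $\g\to\YD_0$ with $e_i\mapsto e_{i,0}$ and $f_i\mapsto f_{i,0}$.

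Put $t_i=h_{i,1}-\frac12h_{i,0}^2$. By \eqref{eq:t-action},
\begin{equation}\label{eq:ti}
[t_i,e_{k,r}]=b_{ik}(e_{k,r+1}+\mu_{ik}e_{k,r})\qquad(i,k\in I_0).
\end{equation}

Choose $j\in I_0$ as follows. In case (a), let $\alpha_j$ be a longest simple root of the underlying finite root system. In case (b), let $j=1$. Write $\alpha=\alpha_j$ and $b=b_{jj}\neq0$. The roots $\gamma$ with $|\langle\gamma,\alpha^\vee\rangle|\ge2$ are exactly $\pm\alpha+k\delta'$ for $k\in\Z$, where $\delta'$ is a positive multiple of $\delta$ \cite[Proposition~6.3]{Kac}. In case (b) their root vectors are the loop elements of $E_{12}$ and $E_{21}$. The loop realization gives even root vectors $X_k$ and $X_k^-$ for $\alpha+k\delta'$ and $-\alpha+k\delta'$, with $X_0=e_j$, $(X_k,X^-_{-k})=1$, and
\begin{equation}\label{eq:loop}
\begin{gathered}
[X_k,X_l]=0,\qquad [X_k,X^-_l]=X^0_{k+l}+k\delta_{k+l,0}\,\bar c,\\
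[X_k^0,X_l]=bX_{k+l}.
\end{gathered}
\end{equation}
Here $\bar c$ is a nonzero multiple of the level $c$.

\subsection{Integrability}

\begin{lemma}\label{lem:nilpotent}
The operators $\ad X_0$ and $\ad X_1^-$ are locally nilpotent on $\YD_0$.
\end{lemma}

\begin{proof}
In case (a), the algebra is generated by the $e_{k,0}$, $f_{k,0}$ and $t_k$. Since $[e_{i,1},e_{i,0}]$ is a multiple of $e_{i,0}^2$, formula \eqref{eq:ti} gives $(\ad e_{i,0})^3t_k=0$. So $\ad e_{i,0}$ is locally nilpotent, and likewise $\ad f_{i,0}$. Every real root vector is conjugate to a multiple of a simple one under the automorphisms obtained by exponentiating these derivations.

In case (b), filter $\YD_0$ by the sum of the second indices. The leading parts of the relations do not depend on the $\mu_{ik}$. By \cite[Propositions~2.1 and~2.10]{VS}, the associated graded algebra is therefore a quotient of the enveloping algebra of the universal central extension of $\mathfrak{sl}(m|n)\otimes\C[z^{\pm1},u]$. The elements $E_{12}$ and $E_{21}z$ act nilpotently on this Lie superalgebra, and their adjoint actions preserve the filtration. Induction on the filtration degree finishes the proof.
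\end{proof}

\begin{lemma}\label{lem:trivial}
Let $\mathcal N$ be a $\g$-module graded by the root lattice, on which $h_i$ acts in degree $\gamma$ by $(\alpha_i,\gamma)$. Suppose that the heights of its degrees are bounded below, and that $X_0$ and $X_1^-$ act locally nilpotently. Then $\g$ acts trivially.
\end{lemma}

\begin{proof}
The elements $X_0^-$ and $X_{-1}$ lower the height, so they also act locally nilpotently. The set of degrees is thus stable under the reflections in $\alpha$ and $\delta'-\alpha$. Their product sends $\gamma$ to $\gamma-\langle\gamma,\alpha^\vee\rangle\delta'$. All powers of this map preserve the set of degrees, so $\langle\gamma,\alpha^\vee\rangle=0$ for every degree $\gamma$. Hence $h_j$ acts by zero, and $h_j$ generates $\g$ as an ideal.
\end{proof}

\subsection{A double commutator}

\begin{proposition}\label{prop:double}
For $k,l\ge0$, the following identity holds in $Y_\chi$:
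\begin{equation}\label{eq:double}
[X_k,[X_l,t_j]]=\frac{b^2}2\sum_{a=0}^{k+l}X_aX_{k+l-a}.
\end{equation}
\end{proposition}

\begin{proof}
Let $M=Y^-\otimes H_\chi$ be the universal Verma module. Its annihilator meets $H_\chi$ trivially, so $M$ is faithful by Proposition~\ref{prop:cartan}. We compute with homogeneous right $H_\chi$-linear operators on $M$. The infinite sums below are finite on each vector.

\emph{Step 1: the operators of \cite{GNW}.} For a nonzero $\gamma$ in the positive root cone of $\g$, put $\Omega_\gamma=\sum_sy_s\otimes x_s$. Here $x_s$ and $y_s$ are bases of $\g_\gamma$ and $\g_{-\gamma}$ with $(x_s,y_{s'})=\delta_{ss'}$. Let $\mathsf L_x$ and $\mathsf R_x$ be the adjoint actions of $x$ on the two tensor factors, with Koszul signs. Invariance of the form gives
\[
\mathsf R_{e_k}\Omega_\gamma=-\mathsf L_{e_k}\Omega_{\gamma+\alpha_k},\qquad
\mathsf L_{f_k}\Omega_\gamma=-\mathsf R_{f_k}\Omega_{\gamma+\alpha_k}.
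\]
Let $\mathsf r=\sum_\gamma\Omega_\gamma$, let $\mathsf m$ denote multiplication, and put
\[
v_i=\mathsf m\sum_\gamma(\alpha_i,\gamma)\Omega_\gamma=-\mathsf m\,\mathsf L_{h_i}\mathsf r,\qquad
w_k=\mathsf m\,\mathsf L_{e_k}\mathsf r .
\]
The first invariance identity gives $[e_k,v_i]=b_{ik}w_k$. The second gives $(\mathsf L_{f_l}+\mathsf R_{f_l})\mathsf r=-f_l\otimes h_l$. Consequently
\[
(\mathsf L_{f_l}+\mathsf R_{f_l})\mathsf L_{e_k}\mathsf r=-\delta_{kl}(-1)^{p(k)}(\mathsf L_{h_k}\mathsf r+h_k\otimes h_k),
\]
that is, $[w_k,f_l]=\delta_{kl}(h_k^2-v_k)$. Put
\[
\mathsf T_i=t_i+\tfrac12v_i,\qquad \mathsf E_k=e_{k,1}-\tfrac12w_k.
\]
With \eqref{eq:ti} we obtain
\begin{equation}\label{eq:local}
[\mathsf T_i,e_k]=b_{ik}(\mathsf E_k+\mu_{ik}e_k),\qquad [\mathsf E_k,f_l]=\delta_{kl}\mathsf T_k .
\end{equation}

\emph{Step 2: $[X_k,[X_l,\mathsf T_j]]=0$.} Let $\mathcal E$ be the span of the homogeneous operators, modulo the image of $\g$. In the $\g$-module $\mathcal E\oplus\g$, let $\mathcal G^0$ be the span of the pairs $(\mathsf T_i,h_i)$. Let $\mathcal G^+$ be generated by the pairs $(\mathsf E_k,e_k)$ under the action of the $e_i$. By \eqref{eq:local}, $e_k\mathcal G^0\subseteq\mathcal G^+$, and by induction on the height, $f_l\mathcal G^+\subseteq\mathcal G^++\mathcal G^0$.

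The space $\mathcal N=\mathcal G^+\cap(\mathcal E\oplus0)$ vanishes in each degree $\alpha_k$. It is therefore stable under the $f_l$, and is a $\g$-submodule. The operators $\ad X_0$ and $\ad X_1^-$ are nilpotent on $\g$, so they act nilpotently on $w_k$. By Lemma~\ref{lem:nilpotent} they also act nilpotently on $e_{k,1}$. Hence they are locally nilpotent on $\mathcal N$, and $\mathcal N$ is trivial by Lemma~\ref{lem:trivial}.

Apply $X_l$ and then $X_k$ to $(\mathsf T_j,h_j)$. The result lies in $\mathcal G^+$ and has degree $2\alpha+(k+l)\delta'$. This is not a root, so the result lies in $\mathcal N$. Its $h_j$-weight is $2b\ne0$, so it is zero in $\mathcal E$. Since $\g$ has no component of this degree, the operator itself is zero.

\emph{Step 3.} It remains to compute $[X_k,[X_l,v_j]]$. Roots orthogonal to $\alpha$ do not occur in $v_j$. A root with $\langle\gamma,\alpha^\vee\rangle=\pm1$ contributes products of two elements of $\g$ whose $\alpha^\vee$-weights are odd and have sum $4$. These products vanish. The remaining part of $v_j$ is
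\[
b\sum_{a\ge0}X^-_{-a}X_a-b\sum_{a\ge1}X_{-a}X^-_a .
\]
By \eqref{eq:loop}, $[X_k,[X_l,X_a^-]]=-bX_{k+l+a}$. Therefore
\begin{align*}
[X_k,[X_l,v_j]]&=-b^2\sum_{a\ge0}X_{k+l-a}X_a+b^2\sum_{a\ge1}X_{-a}X_{k+l+a}\\
&=-b^2\sum_{a=0}^{k+l}X_aX_{k+l-a}.
\end{align*}
Since $t_j=\mathsf T_j-\frac12v_j$, this proves \eqref{eq:double}.
\end{proof}

\subsection{Symbols}
Let $C=\C[X_0,X_1,\dots]$ be the abstract polynomial ring, with its natural map to $Y_\chi$. Let $\mathcal P_d$ consist of the possibly infinite $C$-linear combinations of monomials of degree $d$ in $\xi_0,\xi_1,\dots$. For a finitely supported sequence $\xi$ of complex numbers put $X_\xi=\sum\xi_kX_k$. We say that $\sigma\in\mathcal P_d$ is a \emph{symbol of order $d$} of $y\in Y_\chi$ if
\[
(\ad X_\xi)^dy=d!\,\sigma(\xi)\qquad\text{for all }\xi .
\]
Then $0$ is a symbol of $y$ of every higher order. By the Leibniz rule, symbols are multiplicative.

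By Proposition~\ref{prop:double}, the element $t_j$ has the symbol of order two
\[
q=\frac{b^2}4\sum_{r\ge0}(X^2)_r(\xi^2)_r,
\]
where $(X^2)_r=\sum_{a=0}^rX_aX_{r-a}$, and $(\xi^2)_r$ is defined in the same way. This is the Hamiltonian of \cite{GG}, with $\xi$ in the role of the complex conjugate of $X$. We use no facts about that equation. Consider the derivation
\[
\mathcal D=\sum_k\Bigl(\frac{\partial q}{\partial\xi_k}\frac\partial{\partial X_k}-\frac{\partial q}{\partial X_k}\frac\partial{\partial\xi_k}\Bigr):\mathcal P_d\to\mathcal P_{d+1}.
\]
Each coefficient of $\mathcal D\sigma$ is a finite sum.

\begin{lemma}\label{lem:symbols}
The element $e_{j,r}$ has the symbol $\sigma_r=(-\mathcal D/b)^rX_0$ of order $r$. The elements $\sigma_0,\sigma_1,\dots$ are algebraically independent.
\end{lemma}

\begin{proof}
Let $y$ have a symbol $\sigma$ of order $d$, and put $y'=(\ad X_\xi)^{d-1}y/(d-1)!$, with $y'=0$ if $d=0$. The Leibniz rule gives
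\[
\frac{(\ad X_\xi)^{d+1}[t_j,y]}{(d+1)!}=[q(\xi),y']+\bigl[[X_\xi,t_j],\sigma(\xi)\bigr].
\]
Differentiating the definition of a symbol with respect to $\xi_k$, we find
\[
[X_k,y']=\partial\sigma/\partial\xi_k,\qquad [X_k,[X_\xi,t_j]]=\partial q/\partial\xi_k.
\]
These elements commute with the image of $C$. So the right side above equals $-(\mathcal D\sigma)(\xi)$. The first assertion now follows from $[t_j,e_{j,r}]=be_{j,r+1}$.

Explicitly,
\begin{equation}\label{eq:flow}
\mathcal DX_k=\frac{b^2}2\sum_l\xi_l(X^2)_{k+l},\qquad
\mathcal D\xi_k=-\frac{b^2}2\sum_lX_l(\xi^2)_{k+l}.
\end{equation}
Fix $N\ge1$. Set $X_k=0$ for $k>N$ and $\xi_k=0$ for $k<N$. Then $(X^2)_r=0$ for $r>2N$ and $(\xi^2)_r=0$ for $r<2N$. By \eqref{eq:flow}, $\mathcal D$ preserves the kernel of this substitution, and so it descends to the quotient. Put
\[
\mathsf a(s)=\sum_{k=0}^N\mathsf a_ks^k,\quad \mathsf a_k=X_{N-k},\qquad \eta(s)=\sum_{k\geq0}\xi_{N+k}s^k .
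\]
Modulo $s^{N+1}$, the equations \eqref{eq:flow} become
\[
\mathcal D\mathsf a=\tfrac{b^2}2\mathsf a^2\eta,\qquad \mathcal D\eta=-\tfrac{b^2}2\mathsf a\eta^2 .
\]
Thus $\mathcal D(\mathsf a\eta)=0$, and $\sigma_r$ specializes to $(-b/2)^r[s^N]\,\mathsf a^{r+1}\eta^r$.

Now put $\eta=1$ and $\mathsf a_0=0$. We have $[s^N]\mathsf a^N=\mathsf a_1^N$, and for $1\le k<N$
\[
[s^N]\mathsf a^{N-k}=(N-k)\,\mathsf a_1^{N-k-1}\mathsf a_{k+1}+(\text{a polynomial in }\mathsf a_1,\dots,\mathsf a_k).
\]
This system is triangular, so $\sigma_0,\dots,\sigma_{N-1}$ are algebraically independent. As $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Reduction to the level}

\begin{lemma}\label{lem:level}
If an ideal $J$ contains the image of a nonzero homogeneous polynomial of degree $d$ in the $X_k$, then $c^d\in J$.
\end{lemma}

\begin{proof}
Define $X(P)$ for Laurent polynomials $P(s_1,\dots,s_d)$ by
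\[
s_1^{k_1}\cdots s_d^{k_d}\mapsto X_{k_1}\cdots X_{k_d}.
\]
Suppose that $\bar c^{\,i}X(P)\in J$, where $P\neq0$ is symmetric and $d\ge1$. It suffices to find a nonzero symmetric $P'$ in $d-1$ variables with $\bar c^{\,i+1}X(P')\in J$.

The operator $\ad X^0_k$ multiplies $P$ by $b\sum_as_a^k$. These power sums generate all symmetric Laurent polynomials. Since the $X_k$ commute, it follows that $\bar c^{\,i}X(Pg)\in J$ for every Laurent polynomial $g$.

By \eqref{eq:loop}, the linear map $s'^ks^l\mapsto[X_k,X^-_l]$ sends $(s'-s)g(s',s)$ to $\bar c\res_sg(s,s)$. In particular, it kills the multiples of $(s'-s)^2$. Write
\[
P\,s_d^{\,l}\,(s_d-s)\prod_{a<d}(s_a-s)^2=\sum_kP_k(s_1,\dots,s_d)s^k .
\]
In the Leibniz expansion of $\sum_k[X(P_k),X_k^-]$ only the last factor contributes. The result is $\bar cX(P')$, where
\[
P'=\res_{s_d}P\,s_d^{\,l}\prod_{a<d}(s_a-s_d)^2 .
\]
This polynomial is symmetric, and it is nonzero for a suitable $l\in\Z$.
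\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(iii)}]
Let $y\in J$ be the element of Corollary~\ref{cor:e}, and let $d=\deg g$. It has the symbol of order $d$
\[
\sigma=\sum_{r_1+\dots+r_k=d}g_{r_1\dots r_k}\sigma_{r_1}\cdots\sigma_{r_k}.
\]
Since $g$ is symmetric, this is a nonzero polynomial in the $\sigma_r$. So $\sigma\ne0$ by Lemma~\ref{lem:symbols}. Choose $\xi$ with $\sigma(\xi)\neq0$ in $C$. Then $(\ad X_\xi)^dy\in J$ is the image of a nonzero homogeneous polynomial of degree $k+d$ in the $X_l$. Lemma~\ref{lem:level} gives $c^{k+d}\in J$.
\end{proof}

\section{Affine and indefinite types}\label{sec:types}

Suppose that $\det B(\partial)\ne0$. The Smith normal form over $\C[[\partial]]$ then shows that $g\mapsto gB$ is surjective on $\C[u]^I$, and that the dimension of its kernel is the order of $\det B(\partial)$ at $\partial=0$. In particular, $Z=\C$ if $\det(b_{ij})\ne0$. For the functions \eqref{eq:linear},
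\[
B_{ij}(\partial)=e^{\mu_{ij}\partial}\,\frac{e^{b_{ij}\partial/2}-e^{-b_{ij}\partial/2}}{\partial}.
\]

\subsection{Affine types}

\begin{lemma}\label{lem:det}
For the algebras of Theorem~\ref{thm:affine}, $\det B(\partial)$ has order exactly two.
\end{lemma}

\begin{proof}
For affine Lie algebras this is \cite[Lemma~7.4]{AGW}, and it can be checked as follows. We have $B_{ij}=b_{ij}+b_{ij}^3\partial^2/24+\cdots$, and the kernel of $(b_{ij})$ is spanned by $(n_i)$. So the coefficient of $\partial^2$ in the determinant is a nonzero multiple of
\[
\sum_{i,j}n_in_jb_{ij}^3=\sum_{i<j}n_in_j|b_{ij}|\,(b_{ii}^2+b_{jj}^2-2b_{ij}^2).
\]
Since $b_{ij}^2\le b_{ii}b_{jj}$, this is positive except in type $A_1^{(1)}$.

For $\slh(m|n)$ put $\mathsf q=e^{\partial/2}$ and $\mathsf u_a=e^{\mu_{a-1,a}\partial}$. Up to the unit $(\mathsf q-\mathsf q^{-1})/\partial$, the matrix $B(\partial)$ is the sum over $a$ of the rank-one blocks
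\[
s_a\mathsf q^{-s_a}\begin{pmatrix}1\\-\mathsf q^{s_a}\mathsf u_a^{-1}\end{pmatrix}
\begin{pmatrix}1&-\mathsf q^{s_a}\mathsf u_a\end{pmatrix}
\]
placed in rows and columns $a-1,a$. It therefore factors into two cyclic bidiagonal matrices and an invertible diagonal one. By \eqref{eq:epsilon}, its determinant is a unit times
\[
\bigl(1-e^{(m-n)\varepsilon_1\partial}\bigr)\bigl(1-e^{(m-n)\varepsilon_2\partial}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
\emph{Part \textup{(i)}.} For related statements in simply laced type see \cite{YZ,DPSSV}. By Lemma~\ref{lem:serre} and the symmetry $\omega$, it suffices to show that $K^+$ maps to zero in $\YD$. Otherwise choose $\beta$ of minimal height such that the image $\overline K$ of $K^+_\beta$ is nonzero. By Lemma~\ref{lem:triangular}, $[\overline K,f_{i,r}]=0$ for all $i,r$. The $\g$-module generated by $\overline K$ under the adjoint action thus has heights bounded below. It is trivial by Lemmas~\ref{lem:nilpotent} and~\ref{lem:trivial}, so $[\overline K,e_{i,0}]=0$.

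By Lemma~\ref{lem:det} there are $g^{(r)}$ with $(g^{(r)}B)_i=x^r$ for all $i$. The derivation $\ad t(g^{(r)})$ preserves $\overline K$ and sends $e_{i,0}$ to $e_{i,r}$. Hence $[\overline K,e_{i,r}]=0$. Then $\overline K$ commutes with $h_{i,r}=[e_{i,r},f_{i,0}]$, and so with $H$. But $\ad t(g^{(0)})$ acts on $\overline K$ by the scalar $|\beta|\neq0$. This is a contradiction.

\emph{Part \textup{(ii)}.} The centre is $Z$ by Theorem~\ref{thm:general}, and it has two free generators by Lemma~\ref{lem:det}. The vector $g=(n_i)$ gives $c$. If all $\mu_{ij}$ vanish, then $B_{ij}=b_{ij}+O(\partial^2)$, and the vector $g=(n_iu)$ gives $c'$.

\emph{Part \textup{(iii)}.} By Theorem~\ref{thm:general}(iii), a nonzero ideal of $Y_\chi$ contains a power of the nonzero scalar $\chi(c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ev}]
Put $c_0=(n-m)/2$, so that $\ev(c)=c_0$. Let $\mathrm{Id}(0)$ be the constant identity matrix in $\widehat{\mathfrak{gl}}(m|n)$. Sum the formulas of \cite[Proposition~3.3]{VS} for the leading symbols of the $\ev(h_{i,1})$. The traceless terms cancel, and we find that $\ev(c')+\frac12\mathrm{Id}(0)$ lies in the closure of the image of $U(\slh(m|n))$.

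Consider Verma modules of $\widehat{\mathfrak{gl}}(m|n)$ with the central values of the evaluation target and a fixed highest weight for $\slh(m|n)$. Let $\mathrm{Id}(0)$ act by $a\in\C$. The highest vector generates a $Y$-module with a central character $\chi_a$, where $\chi_a(c)=c_0\neq0$ and $\chi_a(c')=\mathrm{const}-a/2$. By Theorem~\ref{thm:affine}, its annihilator is $(\ker\chi_a)Y$. Since $Y$ is free over $Z$,
\[
\ker\ev\subseteq\bigcap_a(\ker\chi_a)Y=(c-c_0)Y.\qedhere
\]
\end{proof}

\subsection{Indefinite types}

\begin{proof}[Proof of Theorem~\ref{thm:indefinite}]
\emph{Part \textup{(i)}.} Let $J\ne0$, and let $c$ be the level of an affine subset $I_0$. By Theorem~\ref{thm:general}(iii), $\ad c$ is nilpotent on $Y_\chi/J$. Choose $k\notin I_0$ adjacent to $I_0$. Then $e_{k,r}$ and $f_{k,r}$ are eigenvectors of $\ad c$ with the nonzero eigenvalues $\pm\sum_in_ib_{ik}$. They therefore lie in $J$, and so do the $h_{k,r}$. Commuting with $h_{k,0}$ shows that the generators at each neighbour of $k$ lie in $J$. By connectedness all generators do. So either $J=Y_\chi$, or $\chi=\chi_0$ and $J$ is the augmentation ideal.

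\emph{Part \textup{(ii)}.} Suppose that $L$ is not faithful. By Theorem~\ref{thm:general}(ii), all components of all eigenvalues of $H$ on $L$ have degree at most $D$. We follow these eigenvalues along extremal weights, as in the braid group action of \cite{ChariBraid}.

The character of $L$ is invariant under the Weyl group. Its highest weight $\lambda$ is dominant, and some $\langle\lambda,\alpha_i^\vee\rangle$ is positive because $\dim L>1$. Each weight $w\lambda$ has multiplicity one, and so determines an eigenvalue $\psi^w$.

Suppose that $k=\langle w\lambda,\alpha_i^\vee\rangle>0$. Then $w\lambda+\alpha_i$ is not a weight, so $L_{w\lambda}$ generates an integrable highest weight module over the Yangian of $\mathfrak{sl}_2$ at the node $i$. By \cite{CP}, there is a monic polynomial $P$ of degree $k$ with
\[
\psi^w_i=P(u+d_i)/P(u),\qquad \psi^{s_iw}_i=P(u-d_i)/P(u).
\]
The algebra $H$ acts on $Y^-_{k\alpha_i}L_{w\lambda}$ through the map $H\to\Lambda_{k\alpha_i}$ given by $F\mapsto F(\psi^w\varphi_x^{-1})$, where $x=(x_1,\dots,x_k)$ has colour $i$. This map is surjective because $b_{ii}\ne0$. Thus $\psi^{s_iw}=\psi^w\varphi_x^{-1}$ for some $x\in\C^k$. Comparing $i$-components shows that the $x_a$ are the roots of $P$.

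Split these roots into strings of step $d_i$, no two of which can be concatenated. Each string contributes one zero and one pole to $\psi_i^w$, with no cancellation. So there are at most $D$ strings. Suppose that all zeros and poles of $\psi^w$ lie in the disc $|u|\le\varrho$. Then the roots of $P$ lie in this disc, and
\begin{equation}\label{eq:linear-bound}
kd_i\le2D\varrho .
\end{equation}
Moreover, the zeros and poles of $\psi^{s_iw}$ lie in the disc of radius $\varrho+\varrho_0$, where $\varrho_0$ depends only on the datum.

In indefinite type, every nonzero $\beta\ge0$ has $\langle\beta,\alpha_i^\vee\rangle<0$ for some $i$ \cite[Theorem~4.3]{Kac}. By compactness, one can achieve $\langle\beta,\alpha_i^\vee\rangle\le-\epsilon|\beta|$ with a fixed $\epsilon>0$. Start from a simple reflection that moves $\lambda$. At each weight $w\lambda=\lambda-\beta$, reflect in such a node $i$. Then $k\ge\epsilon|\beta|$, and $|\beta|$ increases by $k$. So $k$ grows exponentially with the number of steps, while $\varrho$ grows at most linearly. This contradicts \eqref{eq:linear-bound}.
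\end{proof}

\appendix
\section{The argument for \texorpdfstring{$\slh(3|2)$}{affine sl(3|2)}}\label{app}

Take $m=3$, $n=2$ and $\varepsilon_1=\varepsilon_2=\frac12$. With the nodes ordered $0,\dots,4$,
\[
(b_{ij})=\begin{pmatrix}0&-1&0&0&1\\-1&2&-1&0&0\\0&-1&2&-1&0\\0&0&-1&0&1\\1&0&0&1&-2\end{pmatrix}.
\]
The factorization in Lemma~\ref{lem:det} gives
\[
\det B(\partial)=\Bigl(\frac{\mathsf q-\mathsf q^{-1}}\partial\Bigr)^5(\mathsf q-2+\mathsf q^{-1}),\qquad \mathsf q=e^{\partial/2}.
\]
The centre is freely generated by $c=\sum_{i=0}^4h_{i,0}$ and $c'=\sum_{i=0}^4t_i$.

Here $j=1$, $b=2$, $X_k=E_{12}z^k$ and $X_k^-=E_{21}z^k$. For $l=0$, Proposition~\ref{prop:double} reads
\[
[e_{1,1},X_k]=X_0X_k+X_1X_{k-1}+\dots+X_kX_0 .
\]
The right side is absent in the classical limit, where $E_{12}u$ commutes with every $X_k$. It is this term that carries an ideal down to current degree zero.

For example, take $X_\xi=X_1$. Formula \eqref{eq:flow} gives
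\[
\sigma_0=X_0,\qquad\sigma_1=-2X_0X_1,\qquad\sigma_2=3X_0X_1^2+X_0^2X_2 .
\]
If an ideal contains $y=e_{1,0}e_{1,2}-e_{1,1}^2$, it therefore contains
\[
\tfrac12[X_1,[X_1,y]]=X_0^2(X_0X_2-X_1^2),
\]
and hence $c^4$ by Lemma~\ref{lem:level}. By contrast, the classical counterpart of $y$ is killed by setting $u=0$, at any level.

\end{document}
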